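\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,esint}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpr}[1]{\langle #1 \rangle}

\title[The BBM formula in $BD$ by the parallelogram law]
{An elementary proof of the Bourgain--Brezis--Mironescu formula\\
for functions with bounded deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

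\begin{abstract}
We give a short, self-contained proof of the non-local representation of the
symmetric gradient semi-norm in $BD(\Omega)$ due to Arroyo-Rabasa and
Bonicatto, for all radial mollifiers and all uniformly Lipschitz open sets.
Pairs of points whose segment leaves $\Omega$ are handled by a linearized
parallelogram law, and the rest follows from the definition of the
distributional derivative. No extension, trace, slicing or approximation
theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^d$ is an open set, possibly unbounded or
disconnected, whose boundary is uniformly Lipschitz (see
Section~\ref{sec:lip}). A vector-field $u\in L^1(\Omega;\R^d)$ has
\emph{bounded deformation}, written $u\in BD(\Omega)$, if the distribution
\[
  Eu\coloneqq\tfrac12(Du+Du^T)
\]
is a bounded Radon measure on $\Omega$. This note gives an elementary proof of
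a theorem of Arroyo-Rabasa and Bonicatto~\cite{AB}, which recovers a total
variation of $Eu$ from the difference quotients of $u$. The quotients are
weighted by non-negative radial functions $\rho_\eps\in L^1(\R^d)$ such that
\begin{equation}\label{eq:rho}
  \int_{\R^d}\rho_\eps=1,\qquad
  \lim_{\eps\to0^+}\int_{\R^d\setminus B_\delta}\rho_\eps=0
  \quad\text{for every }\delta>0.
\end{equation}

\subsection{Background for the gradient}
For scalar functions on bounded Lipschitz domains, the model result is
\[
  \lim_{\eps\to0^+}\iint_{\Omega\times\Omega}
  \frac{|v(y)-v(x)|}{|y-x|}\,\rho_\eps(y-x)\,dy\,dx=K_d\,|Dv|(\Omega).
\]
It is due to Bourgain, Brezis and Mironescu~\cite{BBM} in $W^{1,1}$ and to
D\'avila~\cite{D} in $BV$; see also~\cite{VSW,Br}. Recently, Li and
Wang~\cite{LW} proved a version on arbitrary open sets, in which $y$ is
restricted to a ball about $x$ contained in $\Omega$. They pass to polar
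coordinates and treat one direction at a time, using the slicing theorem in
$BV$ for the upper bound and test functions for the lower bound. Their
restriction on $y$ discards every pair whose segment $[x,y]$ leaves $\Omega$.
These pairs are a real obstacle: when they are kept, the formula fails on slit
domains.

\subsection{Background for the symmetric gradient}
Here the relevant energy is
\[
  \F_\eps(u,\Omega)\coloneqq\iint_{\Omega\times\Omega}
  \frac{|\dpr{u(y)-u(x),y-x}|}{|y-x|^2}\,\rho_\eps(y-x)\,dy\,dx.
\]
Mengesha~\cite{M} found the limit of its $L^p$ analogue for $p>1$, and
characterized $BD(\Omega)$ by the boundedness of $\F_\eps$. The limit of
$\F_\eps$ was identified in~\cite{AB}. For the upper bound, that paper extends
$u$ to a field in $BD(\R^d)$ whose symmetric gradient gives no mass to
$\partial\Omega$, a step that rests on the trace theory of $BD$~\cite{Ba}. It
then uses strict approximation by smooth fields and Reshetnyak's continuity
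theorem. The lower bound there combines a Taylor expansion for $C^2$ fields
with mollification and lower semicontinuity. A related $\Gamma$-limit on point
clouds has since been computed by slicing in~\cite{AKT}.

\subsection{Main results}
For $u\in BD(\Omega)$, let $Eu=e_u|Eu|$ be the polar decomposition with respect
to the Frobenius norm. With $S$ the surface measure on $\Sph$, define
\[
  [Eu](U)\coloneqq\int_U\fint_{\Sph}|\dpr{e_u(x)\omega,\omega}|
  \,dS(\omega)\,d|Eu|(x),\qquad U\subset\Omega\text{ Borel}.
\]
For $u\notin BD(\Omega)$, set $[Eu](\Omega)\coloneqq\infty$. The following is
the main theorem of~\cite{AB}.

\begin{theorem}\label{thm:main}
For every $u\in L^1(\Omega;\R^d)$,
\[
  \lim_{\eps\to0^+}\F_\eps(u,\Omega)=[Eu](\Omega)\qquad\text{in }[0,\infty].
\]
\end{theorem}

The convergence of the energy densities, also obtained in~\cite{AB}, comes out
of the same proof.

\begin{corollary}\label{cor:density}
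Let $u\in BD(\Omega)$ and
\[
  \mu_\eps(x)\coloneqq\int_\Omega
  \frac{|\dpr{u(y)-u(x),y-x}|}{|y-x|^2}\,\rho_\eps(y-x)\,dy.
\]
Then $\int_\Omega\varphi\,\mu_\eps\,dx\to\int_\Omega\varphi\,d[Eu]$ as
$\eps\to0^+$, for every bounded continuous $\varphi\colon\Omega\to\R$.
\end{corollary}

The idea is that $\dpr{u(y)-u(x),y-x}$, being the first variation of
$\frac12|y-x|^2$ under the displacement $u$, obeys the parallelogram law. A
short segment that leaves $\Omega$ is the base of a parallelogram whose other
three sides and two diagonals lie in a thin boundary layer inside $\Omega$. The
contribution of all such segments is therefore controlled by the mass of $Eu$
in that layer, which tends to zero. This removes the need for an extension
operator. Since we also never regularize $u$, the proof uses only basic measure
theory.

\begin{remark}[Sources of the ideas]
Working one direction at a time is a known device. Our use of polar coordinates
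and our lower bound run parallel to the scalar argument in~\cite{LW}, and lower
bounds by duality go back to~\cite{BBM}. Lemma~\ref{lem:segment} is the
classical translation estimate. The fact that finitely many directions detect
membership in $BD$, which appears in Lemma~\ref{lem:average}, is well known;
see~\cite{ACDM}. The identity~\eqref{eq:par} is not new either: it expresses
the self-stress of a doubly braced parallelogram, familiar from the rigidity of
frameworks, and related identities are used for generalized $BD$ spaces
in~\cite{AT,CC,DMD}. What we have not found in the literature is its use at the
boundary in place of an extension theorem. No result from these papers is used
below.
\end{remark}

\section{Preliminaries}

We fix a Borel representative of $u\in L^1(\Omega;\R^d)$. Balls are open, and
$[x,y]$ is the closed segment from $x$ to $y$.

\subsection{Uniformly Lipschitz sets}\label{sec:lip}
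We need only the following part of the usual definition
(see~\cite[Ch.~VI, \S3.3]{St}): in balls of a fixed radius centered on
$\partial\Omega$, the set $\Omega$ is, after a rotation, an epigraph
$\{x_d>f(x')\}$, with a uniform bound on the Lipschitz constant of $f$. Writing
$\phi(x)=x_d-f(x')$, we obtain $r,L>0$ such that for every $z\in\partial\Omega$
there are a unit vector $e$ and an $L$-Lipschitz function
$\phi\colon\R^d\to\R$ with
\begin{equation}\label{eq:lip}
\begin{gathered}
  \Omega\cap B_r(z)=\{\phi>0\}\cap B_r(z),\\
  \phi(x+se)=\phi(x)+s\quad\text{for all }x\in\R^d,\ s\in\R.
\end{gathered}
\end{equation}

\subsection{Directional variations}
For $h\in\R^d$ and an open set $U\subset\Omega$, let
\[
  V(h,U)\coloneqq\sup\Big\{-\int_U\dpr{u,h}\,\partial_h\varphi\,dx\ :\
  \varphi\in C_c^\infty(U),\ |\varphi|\le1\Big\}\in[0,\infty],
\]
where $\partial_h\varphi=\dpr{\nabla\varphi,h}$. As a supremum of continuous
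functions of $h$, this is a Borel function of $h$. By the Riesz representation
theorem, $V(h,U)$ is finite exactly when the distribution
$\partial_h\dpr{u,h}=\dpr{Eu\,h,h}$ is a bounded measure on $U$, and it is then
the total variation of that measure. In particular, if $u\in BD(\Omega)$, then
\begin{equation}\label{eq:V}
  V(h,U)=\int_U|\dpr{e_uh,h}|\,d|Eu|\le|h|^2\,|Eu|(U).
\end{equation}

\begin{lemma}\label{lem:average}
For every $u\in L^1(\Omega;\R^d)$,
\[
  \fint_{\Sph}V(\omega,\Omega)\,dS(\omega)=[Eu](\Omega).
\]
\end{lemma}

\begin{proof}
If $u\in BD(\Omega)$, use~\eqref{eq:V} and Tonelli's theorem. It remains to see
that $u\in BD(\Omega)$ whenever the left-hand side is finite. In that case
$W\coloneqq\{\omega\in\Sph:V(\omega,\Omega)<\infty\}$ is dense in $\Sph$. The
matrices $\omega\otimes\omega$ with $\omega\in W$ span the symmetric matrices,
because a symmetric matrix orthogonal to all of them has zero quadratic form.
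Hence each entry of $Eu$ is a finite linear combination of the bounded measures
$\dpr{Eu\,\omega,\omega}$, $\omega\in W$.
\end{proof}

\subsection{The parallelogram law}
For $x,y\in\Omega$, write
\[
  \Delta(x,y)\coloneqq\dpr{u(y)-u(x),y-x}.
\]
If the points $x$, $y$, $x+k$, $y+k$ belong to $\Omega$, then the sum of
$\Delta$ over the two diagonals equals its sum over the four sides:
\begin{equation}\label{eq:par}
\begin{split}
  &\Delta(x,y+k)+\Delta(y,x+k)\\
  &\qquad=\Delta(x,y)+\Delta(x+k,y+k)+\Delta(x,x+k)+\Delta(y,y+k).
\end{split}
\end{equation}
Indeed, with $h=y-x$, both sides expand to
\[
  \dpr{u(y+k)-u(x),k+h}+\dpr{u(x+k)-u(y),k-h}.
\]

\section{Proof of the main result}

For $h\ne0$ and $t>0$, set
\[
  G(h)\coloneqq\int_{\Omega\cap(\Omega-h)}\frac{|\Delta(x,x+h)|}{|h|^2}\,dx,
  \qquad g(t)\coloneqq\fint_{\Sph}G(t\omega)\,dS(\omega),
\]
so that $0\le g(t)\le2\|u\|_{L^1}/t$. Since $\rho_\eps$ is radial, Tonelli's
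theorem and polar coordinates give
\begin{equation}\label{eq:polar}
  \F_\eps(u,\Omega)=\int_{\R^d}G(h)\,\rho_\eps(h)\,dh
  =\int_{\R^d}g(|h|)\,\rho_\eps(h)\,dh.
\end{equation}
We shall show that $g(t)\to[Eu](\Omega)$ as $t\to0^+$.

\subsection{Proof of the upper bound}
For an open set $U\subset\Omega$ and $x,y\in\R^d$, let
$\Delta_U(x,y)\coloneqq|\Delta(x,y)|$ if $[x,y]\subset U$, and
$\Delta_U(x,y)\coloneqq0$ otherwise.

\begin{lemma}\label{lem:segment}
For every open set $U\subset\Omega$ and every $h\in\R^d$,
\[
  \int_{\R^d}\Delta_U(x,x+h)\,dx\le V(h,U).
\]
\end{lemma}

\begin{proof}
The set $A\coloneqq\{x:[x,x+h]\subset U\}$ is open. Given
$\varphi\in C_c^\infty(A)$ with $|\varphi|\le1$, put
$\psi(x)\coloneqq\int_0^1\varphi(x-sh)\,ds$. Then $\psi\in C_c^\infty(U)$,
$|\psi|\le1$ and $\partial_h\psi(x)=\varphi(x)-\varphi(x-h)$. By a change of
variables,
\[
  \int_A\Delta(x,x+h)\,\varphi(x)\,dx
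  =-\int_U\dpr{u,h}\,\partial_h\psi\,dx\le V(h,U).
\]
Take the supremum over $\varphi$.
\end{proof}

The next lemma is the only place where the regularity of $\partial\Omega$
enters. Set
\[
  N\coloneqq(L+1)(d+1),\qquad K\coloneqq\Z^d\cap B_N,\qquad
  \Sigma_t\coloneqq\{x\in\Omega:\dist(x,\partial\Omega)<Nt\}.
\]

\begin{lemma}\label{lem:lift}
Let $x,y\in\Omega$ satisfy $[x,y]\not\subset\Omega$ and $t\coloneqq|y-x|<r/N$.
Then there is $k\in tK$ such that $\Sigma_t$ contains the five segments
\[
  [x,y+k],\quad[y,x+k],\quad[x+k,y+k],\quad[x,x+k],\quad[y,y+k].
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
  \fill[gray!25] (-1.5,-0.7)--(0,0.35)--(1.5,-0.7)--cycle;
  \draw (-1.5,-0.7)--(0,0.35)--(1.5,-0.7) node[right]{$\partial\Omega$};
  \draw[dashed] (-0.8,0)--(0.8,0);
  \draw[thick] (-0.8,0)--(-0.6,1.8)--(1,1.8)--(0.8,0);
  \draw[thick] (-0.8,0)--(1,1.8);
  \draw[thick] (0.8,0)--(-0.6,1.8);
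  \fill (-0.8,0) circle (1.3pt) node[left]{$x$};
  \fill (0.8,0) circle (1.3pt) node[right]{$y$};
  \fill (-0.6,1.8) circle (1.3pt) node[left]{$x+k$};
  \fill (1,1.8) circle (1.3pt) node[right]{$y+k$};
  \node at (-1.9,0.8) {$\Omega$};
\end{tikzpicture}
\caption{By~\eqref{eq:par}, the five solid segments determine $\Delta(x,y)$.}
\end{figure}

\begin{proof}
Pick $z\in[x,y]\cap\partial\Omega$, and take $e$ and $\phi$ as
in~\eqref{eq:lip}. Let $m\coloneqq L(d+1)t$ and choose $k\in t\Z^d$ with
$|k-me|\le td$. Then $|k|\le(N-1)t$, so $k\in tK$. As $z\ne x,y$, the
parallelogram $[x,y]+[0,k]$ lies in $B_{Nt}(z)\subset B_r(z)$. Hence
$\phi(x),\phi(y)>0$, and it suffices to check that $\phi>0$ on the five
segments. Each of their points has the form $p+s(k+w)$ with $p\in\{x,y\}$,
$s\in[0,1]$ and $|w|\le t$. Since $|k+w-me|\le(d+1)t$, we get
from~\eqref{eq:lip} that
\[
  \phi\big(p+s(k+w)\big)\ge\phi(p+sme)-sL(d+1)t=\phi(p)>0.\qedhere
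\]
\end{proof}

We can now prove that
\begin{equation}\label{eq:upper}
  \limsup_{t\to0^+}g(t)\le[Eu](\Omega).
\end{equation}
We may assume that $u\in BD(\Omega)$. Fix $\omega\in\Sph$ and $0<t<r/N$. If $x$
and $y=x+t\omega$ belong to $\Omega$, then
\[
\begin{split}
  |\Delta(x,y)|\le\Delta_\Omega(x,y)+\sum_{k\in tK}\Big(
  &\Delta_{\Sigma_t}(x,y+k)+\Delta_{\Sigma_t}(y,x+k)\\[-6pt]
  &+\Delta_{\Sigma_t}(x+k,y+k)\\
  &+\Delta_{\Sigma_t}(x,x+k)+\Delta_{\Sigma_t}(y,y+k)\Big).
\end{split}
\]
This is trivial if $[x,y]\subset\Omega$, and otherwise it follows from
Lemma~\ref{lem:lift} and~\eqref{eq:par}. Integrate in $x$, using
Lemma~\ref{lem:segment} and~\eqref{eq:V}. The first term contributes at most
$t^2V(\omega,\Omega)$. Each of the other $5\,\#K$ terms is a translate of
$x\mapsto\Delta_{\Sigma_t}(x,x+h)$ for a fixed $h$ with $|h|\le(N+1)t$, so it
contributes at most $(N+1)^2t^2|Eu|(\Sigma_t)$. Dividing by $t^2$, we obtain
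\[
  G(t\omega)\le V(\omega,\Omega)+C\,|Eu|(\Sigma_t),
  \qquad C\coloneqq5(N+1)^2\,\#K.
\]
By Lemma~\ref{lem:average}, $g(t)\le[Eu](\Omega)+C|Eu|(\Sigma_t)$. The measure
$|Eu|$ is finite and the sets $\Sigma_t$ decrease to the empty set as
$t\to0^+$, so~\eqref{eq:upper} follows.

\subsection{Proof of the lower bound}
This step works for any open set $\Omega$. Fix $\omega\in\Sph$ and
$\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$. For small $t>0$ we have
$\supp\varphi\subset\Omega\cap(\Omega-t\omega)$, and therefore
\[
\begin{split}
  G(t\omega)&\ge\int_{\supp\varphi}
  \frac{\dpr{u(x+t\omega)-u(x),\omega}}{t}\,\varphi(x)\,dx\\
  &=\int_\Omega\dpr{u(x),\omega}\,\frac{\varphi(x-t\omega)-\varphi(x)}{t}\,dx.
\end{split}
\]
By dominated convergence, the last integral tends to
$-\int_\Omega\dpr{u,\omega}\,\partial_\omega\varphi\,dx$. Taking the supremum
over $\varphi$ gives $\liminf_{t\to0^+}G(t\omega)\ge V(\omega,\Omega)$. Fatou's
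lemma and Lemma~\ref{lem:average} now yield
\begin{equation}\label{eq:lower}
  \liminf_{t\to0^+}g(t)\ge[Eu](\Omega),
\end{equation}
whether or not $u$ belongs to $BD(\Omega)$.

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\delta>0$ and let
$\tau_\eps\coloneqq\int_{\R^d\setminus B_\delta}\rho_\eps$, which tends to zero
by~\eqref{eq:rho}. Splitting~\eqref{eq:polar} at $|h|=\delta$, we find
\begin{equation}\label{eq:split}
  (1-\tau_\eps)\inf_{(0,\delta)}g\le\F_\eps(u,\Omega)
  \le\sup_{(0,\delta)}g+\frac{2\|u\|_{L^1}}{\delta}\,\tau_\eps.
\end{equation}
Let $\eps\to0^+$ and then $\delta\to0^+$, and apply~\eqref{eq:upper}
and~\eqref{eq:lower}.\qed

\subsection{Proof of Corollary~\ref{cor:density}}
Both~\eqref{eq:lower} and~\eqref{eq:split} hold with any open set
$U\subset\Omega$ in place of $\Omega$. Hence
\[
  \liminf_{\eps\to0^+}\int_U\mu_\eps\,dx
  \ge\liminf_{\eps\to0^+}\F_\eps(u,U)\ge[Eu](U).
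\]
By Theorem~\ref{thm:main}, the total masses $\int_\Omega\mu_\eps\,dx$ converge
to $[Eu](\Omega)<\infty$. By the portmanteau theorem, these two properties
together are equivalent to convergence against bounded continuous
functions.\qed

\end{document}
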